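# Which sequences are the Betti numbers of a finitely presented group?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $2\le n\le\infty$ we determine all sequences of Betti numbers, and all sequences of integral homology groups, of groups of type $F_n$. For finitely presented groups ($n=2$) this completes a theorem of Baumslag, Dyer and Miller and answers two questions of Nabutovsky and Weinberger. Both results come from a Kan–Thurston theorem with finiteness conditions: a connected complex with finitely presented fundamental group is the plus construction of a group of type $F_n$ if and only if it is homotopy equivalent both to a recursive complex and to a complex with finite $n$-skeleton.

We also show that for $k\ge3$ the largest finite $k$th Betti number of a group with a presentation of length $\le N$ equals the busy beaver function for programs with the oracle $\mathbf 0''$, evaluated at $N\log_2(N/\log_2N)$ bits, up to an error of $O(N)$ bits. The lower bound is attained by groups of type $F_\infty$.

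**Keywords:** Homology of groups, Betti numbers, finiteness properties, Kan–Thurston theorem, recursion theorem, busy beaver function.

## 0. Introduction.

In [3] G. Baumslag, E. Dyer and C. Miller showed that the homology groups of a finitely presented group form a recursively presentable sequence whose first two terms are finitely generated. They proved the converse under an extra hypothesis: the presentations must be *untangled*, that is, the relators must be linearly independent. The same hypothesis appears in the later work of M. Bridson [4].

A. Nabutovsky and S. Weinberger [16] used this to study Betti numbers. They showed that the Betti numbers of a finitely presented group are computable with the oracle $\mathbf 0''$, and that they can majorize any function computable with this oracle. They also considered the largest finite $k$th Betti number $b_k(N)$ of a group with a presentation of length $\le N$. For $k\ge3$ they proved that it grows as the third busy beaver function $B_3$, up to unspecified computable changes of the argument. P. Michel [14] went on to study $b_2$ and small values of $N$.

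These results leave several questions. Exactly which sequences of Betti numbers occur? Is the untangled hypothesis needed? What happens for groups of type $F_n$ or $F_\infty$? What is the correct change of argument?

The first three questions are answered in section 3. A sequence $(\beta_k)$ is the sequence of Betti numbers of a group of type $F_n$ exactly when $\beta_k$ is finite for $k\le n$ and "$\beta_k\ge r$" is a $\Sigma_2$ predicate (Theorem 3.3). In particular, Questions 3.4 and 3.5 of [16] have negative answers. The untangled hypothesis can be dropped, and the resulting characterization extends to all $2\le n\le\infty$ (Theorem 3.2).

We deduce these results from Theorem 3.1, which describes the spaces that are plus constructions of groups of type $F_n$. D. Kan and W. Thurston [11] realized every connected space by some group, and a finite complex can be realized by a group with a finite classifying space [2], [12]. For infinite complexes, the closest earlier result known to us is Theorem 13.2 of [15]. It realizes the *double suspension* of a computable complex by a finitely presented group. Suspension destroys cup products, whereas Theorem 3.1 realizes the complex itself. For example, it gives a group of type $F_\infty$ with the integral cohomology ring of $\mathbf{CP}^\infty$.

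In the last section we find the two leading terms of the change of argument (Theorem 6.1). It follows that $B_3(\lfloor N/c\rfloor)\le b_k(N)\le B_3(cN)$ for a constant $c$. We do not determine the third, linear, term.

Our statements about finitely presented groups use only classical results. For $n>2$ we use the higher Higman embedding theorems from the recent preprints of L. Bartholdi and R. Mikhailov [1] (for finite $n$) and of OpenAI [17] (for $n=\infty$). They enter only through Lemma 1.1.

## 1. Universal acyclic groups.

A connected space has *type $F_n$* if it is homotopy equivalent to a CW complex with finitely many cells in each dimension $k\le n$. A group $G$ has type $F_n$ if $BG$ does. Thus type $F_2$ means finitely presented. A *recursive presentation* has countably many generators and a recursively enumerable (r.e.) set of relators. In a *recursive sequence* of presentations, one program enumerates the relators of all terms.

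Higman [9] proved that every finitely generated recursively presented group embeds in a finitely presented group, and that one finitely presented group $U$ contains all finitely presented groups. One can take $U$ of type $F_n$ for any finite $n$ [1, Theorem B], and even of type $F_\infty$ [17].

**Lemma 1.1.** *There is an acyclic group $A$ of type $F_\infty$ containing every finitely presented group.*

**Proof:** We repeat the argument of [3], in the form given in [4]. By [3], $U$ embeds in a finitely presented acyclic group, which in turn embeds in $U$. The composite $\varphi:U\to U$ vanishes on reduced homology. So the ascending HNN extension $E=\langle U,t\mid t^{-1}ut=\varphi(u)\rangle$ has type $F_\infty$, and $\langle t\rangle\to E$ is a homology isomorphism.

Higman's four-generator group is acyclic and has a finite classifying space [6]. Amalgamate it with $E$, identifying one of its generators with $t$. The result has type $F_\infty$ and is acyclic by the Mayer–Vietoris sequence. QED.

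Fix $A$ and a finite presentation of it with $d$ generators. For the results about type $F_n$ it is enough that $U$, and hence $A$, has type $F_n$.

**Lemma 1.2.** *For every recursive sequence of presentations of groups $P_i$ there are embeddings $P_i\to A$ under which a word representing the image of a generator can be computed from $i$ and that generator.*

**Proof:** The Higman–Neumann–Neumann construction [13, IV.3] embeds the free product of the $P_i$ in a two-generator recursively presented group, by explicit formulas. Embed this group in $A$, and fix words for the images of its two generators. QED.

For a subgroup $L\le A$ put
$$\operatorname{Susp}L=\langle A,t\mid [t,x]=1,\ x\in L\rangle .$$
This is a variant of the suspension used in [3], [11], [16]. It has $d+1$ generators, and $H_{k+1}(\operatorname{Susp}L)\cong H_k(L)$ for $k\ge1$. If $L$ has type $F_\infty$, so does $\operatorname{Susp}L$.

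A map $Z\to X$ of connected complexes is *acyclic* if it induces isomorphisms on homology with all local coefficient systems on $X$. Equivalently, it is the plus construction with respect to a perfect normal subgroup of $\pi_1Z$ [8].

## 2. Some tools from computability theory.

We use the arithmetical hierarchy and Kleene's recursion theorem as in [19]. A *machine of order 3* is a Turing machine with the oracle $\mathbf 0''$. This oracle decides $\Sigma_2$ predicates, and the graph of a partial function computed with it is $\Sigma_3$. As in [16], $B_3(m)$ is the longest running time of a machine of order 3 with at most $m$ states that halts on the empty tape.

Call a function $\beta$ with values in $\{0,1,2,\dots,\infty\}$ *admissible* if the predicate "$\beta(i)\ge r$" is $\Sigma_2$ in $(i,r)$.

**Lemma 2.1.** *The following are equivalent:*

*(a) $\beta$ is admissible;*

*(b) there is a recursive sequence of presentations of free groups of ranks $\beta(i)$;*

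*(c) there is a recursive sequence of presentations of abelian groups of ranks $\beta(i)$.*

**Proof:** Abelianization gives (b)⇒(c). An abelian group has rank $\ge r$ if and only if there exist $r$ words such that no nontrivial integer combination of them follows from the relators. This gives (c)⇒(a).

Assume (a), and write "$\beta(i)\ge r$" as $\exists u\,\forall v\,Q(i,r,u,v)$ with $Q$ decidable. The $i$th presentation has generators $x_{r,u,s}$ with $r\ge1$. Declare $x_{r,u,s}$ trivial in each of two cases:

- $Q(i,r,u,v)$ fails for some $v$;
- $s$ is not the least number such that every $u'<u$ has some $v<s$ for which $Q(i,r,u',v)$ fails.

These relators are r.e. For a given $r$, exactly one generator survives if $\beta(i)\ge r$, namely the one in which $u$ is the least witness. Otherwise none survives. QED.

**Lemma 2.2.** *Let $f$ be a partial function computed by a machine of order 3. There is an admissible $\beta$ that is finite exactly on the domain of $f$ and satisfies $\beta\ge f$ there.*

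**Proof:** As in [16], we take a least witness. Write "$f(i)=z$" as $\exists u\,R(i,z,u)$ with $R\in\Pi_2$. Let $\beta(i)$ be the least $z+u$ for which $R(i,z,u)$ holds, or $\infty$ if there is none. Then "$\beta(i)\ge r$" is a bounded conjunction of $\Sigma_2$ predicates. QED.

A *recursive complex* is a simplicial set whose simplices form a decidable set, with computable dimension, face and degeneracy maps. The union of a computable increasing sequence of finite simplicial sets is an example. The homology groups of a recursive complex have a recursive sequence of presentations: the generators are the cycles, and the relators express addition and the vanishing of boundaries.

We use simplicial approximation in the form provided by Kan's functor $\mathrm{Ex}^\infty$ [7, III.4]. Every map from a finite simplicial complex to a simplicial set is homotopic to a simplicial map on an iterated barycentric subdivision. A simplicial map from a subdivided sphere is null-homotopic if and only if, after further subdivision, it extends simplicially over the ball.

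In particular, a finite presentation of $G$ effectively yields a recursive model of $BG$. Start with a triangulated presentation complex. Then attach, one at a time, cones on all simplicial maps from subdivided spheres of dimension $\ge2$ to the complexes built so far.

## 3. Homology and Betti numbers of groups of type $F_n$.

Throughout this section $2\le n\le\infty$.

**Theorem 3.1.** *Let $X$ be a connected CW complex with finitely presented fundamental group. The following are equivalent:*

*(a) there are a group $G$ of type $F_n$ and an acyclic map $BG\to X$;*

*(b) $X$ has type $F_n$ and is homotopy equivalent to a recursive complex.*

In (b), no algorithm for finding the finite skeleta is required.

**Theorem 3.2.** *A sequence $C_1,C_2,\dots$ of abelian groups is the sequence of integral homology groups of a group of type $F_n$ if and only if it has a recursive sequence of presentations and $C_k$ is finitely generated for all $k\le n$.*

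For instance, let $C_k$ be trivial if the $k$th Turing machine halts, and $\mathbf Z/2$ otherwise. This sequence is realized by a group of type $F_\infty$, although it has no untangled presentation. Indeed, for an untangled sequence the set of $k$ such that $C_k$ has 2-torsion is r.e., since 2-torsion is equivalent to a linear dependence of the relators modulo 2.

Theorem 3.2 and Lemma 2.1 immediately give:

**Theorem 3.3.** *A sequence $\beta_1,\beta_2,\ldots\in\{0,1,\dots,\infty\}$ is the sequence of Betti numbers of a group of type $F_n$ if and only if it is admissible and $\beta_k<\infty$ for all $k\le n$. In this case all homology groups can be taken free abelian.*

**Corollary 3.3.1.** *(i) For every total function $f$ computed by a machine of order 3 there is a group $G$ of type $F_\infty$ with $b_k(G)\ge f(k)$ for all $k\geq 1$.*

*(ii) Some total function with values in $\{1,2\}$, computed by a machine of order 3, is not the sequence of Betti numbers of any finitely presented group.*

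Part (i) follows from Lemma 2.2. For (ii), take the function equal to 2 on a $\Pi_2$-complete set and to 1 elsewhere; it is not admissible. So Question 3.4 of [16] has a negative answer. So does Question 3.5 of [16], since it is observed there that a positive answer to it would give a positive answer to Question 3.4.

**Proof of Theorem 3.2:** Necessity follows from section 2.

Conversely, fix $k\ge2$. Write $C_k$ as the direct limit of the finitely presented abelian groups $C_{k,s}$ given by finite parts of its presentation. Using Smith normal form, construct finite simply connected Moore complexes $M_s$ with homology $C_{k,s}$ in degree $k$. The homomorphism $C_{k,s}\to C_{k,s+1}$ is induced by a map $M_s\to M_{s+1}$, so a search finds a simplicial map on some subdivision of $M_s$ that induces it. Glue together the double mapping cylinders of
$$M_s\leftarrow \operatorname{Sd}^rM_s\to M_{s+1},$$
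where the left arrow is the last vertex map. The result is a recursive Moore complex for $C_k$, constructed uniformly in $k$.

The wedge of these complexes over $k\ge2$ is simply connected and has finitely generated homology in degrees $\le n$. Hence it has type $F_n$ [20]. Wedge it with a finite 2-complex having $H_1=C_1$ and $H_2=0$, and apply Theorem 3.1. QED.

We reduce Theorem 3.1 to two propositions. A *semi-simplicial* object $Y$ consists of objects $Y_k$ and maps $\alpha^*:Y_k\to Y_j$, functorial in the increasing injections $\alpha:[j]\to[k]$, where $[k]=\{0,\dots,k\}$. We write $\|Y\|$ for the realization of a semi-simplicial space, and $B\mathcal G$ for the levelwise nerve of a semi-simplicial groupoid. A simplicial group $\Gamma$ is *recursively presented* if the groups $\Gamma_k$ are given by a recursive sequence of presentations and the face maps are computable on words.

**Proposition 3.4.** *For every connected recursive complex $X$ there is a recursively presented simplicial group $\Gamma$ with $\|B\Gamma\|\simeq X$. Moreover, if $X$ has type $F_n$, then $\Gamma_k$ is a free group of finite rank for all $k<n$.*

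**Proposition 3.5.** *For every recursively presented simplicial group $\Gamma$ there are a semi-simplicial groupoid $\mathcal G$ and a map $\mathcal G\to\Gamma$ such that:*

*(i) each $\mathcal G_k$ is connected, and its vertex group is $\Gamma_k\times A$, mapping to $\Gamma_k$ by the projection;*

*(ii) $\|B\mathcal G\|$ is aspherical.*

**Proof of Theorem 3.1:** Assume (a). Since $G$ is finitely generated and $\pi_1X$ is finitely presented, the kernel of $G\to\pi_1X$ is the normal closure of a finite set. So the plus construction attaches only finitely many 2-cells and 3-cells to $BG$. Applying this to a model of $BG$ with finite $n$-skeleton, and to a recursive model, we obtain (b).

Assume (b), and take $\Gamma$ and $\mathcal G$ from the two propositions. The space $Z=\|B\mathcal G\|$ is connected and aspherical. Put $G=\pi_1Z$.

Since $A$ is acyclic, each $B\mathcal G_k\to B\Gamma_k$ is acyclic. Comparing the spectral sequences of the skeletal filtrations, with any local coefficients on $\|B\Gamma\|$, shows that $Z\to\|B\Gamma\|\simeq X$ is acyclic.

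Finally, $Z$ is built by attaching the spaces $B\mathcal G_k\times\Delta^k$ along $B\mathcal G_k\times\partial\Delta^k$. Up to homotopy we may replace each $B\mathcal G_k$ by an equivalent complex. For $k<n$ we choose one with finite $n$-skeleton, and for $k=n$ one with a single vertex. The terms with $k>n$ contribute only cells of dimension $>n$. Hence $G$ has type $F_n$. QED.

## 4. Simplicial groups with finitely generated terms.

In this section we prove Proposition 3.4. We cannot recognize a finite skeleton of $X$ when we have found one. So we attach cells freely, and remove a cell whenever it is seen to be superfluous.

To *attach a $k$-cell* to a simplicial group means to freely adjoin a $k$-simplex with prescribed boundary. A *cell group* $Y$ is obtained from the trivial group by a finite or infinite sequence of attachments. Then $Y_m$ is free on the $m$-dimensional degeneracies of the cells. We write $Y^{<x}$ and $Y^{\le x}$ for the subgroups generated by the cells preceding a cell $x$, without and with $x$.

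We use the standard homotopy theory of simplicial groups [7, Chapter V]. All simplicial groups are Kan complexes, and cell attachments are cofibrations. Homotopies of homomorphisms are always taken through homomorphisms. A simplex is *spherical* if all its faces equal 1.

**Proof of Proposition 3.4:** Grow a spanning tree of $X$ from a vertex, one edge at a time. It is decidable, since the status of an edge is settled once both its ends have been reached. Collapse the tree, and let $K$ be the Kan loop group of the quotient. Each $K_m$ is free on a decidable set, the structure maps are computable, and $\|BK\|\simeq X$. A homomorphism or a homotopy from a finite cell group to $K$ consists of finitely many data subject to decidable conditions. So it can be found by search whenever it exists.

Starting from $Y_0=1$, we construct finite cell groups $Y_s$ and homomorphisms $f_s:Y_s\to K$ and $q_s:Y_s\to Y_{s+1}$ with $f_{s+1}q_s\simeq f_s$. Here $s$ numbers the steps of the construction. There are two kinds of steps.

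*Attachment.* Add a new last cell to $Y_s$, and extend $f_s$ over it.

*Folding.* Suppose that a cell $x$ has the same boundary as a simplex $w$ of $Y_s^{<x}$, and that $f_s(x)\simeq f_s(w)$ relative to the boundary. Let $Y_{s+1}$ be the quotient of $Y_s$ by $x=w$. This is the pushout along the retraction $Y_s^{\le x}\to Y_s^{<x}$ sending $x$ to $w$, so it is a cell group on the remaining cells. By homotopy extension, $f_s$ is homotopic relative to $Y_s^{<x}$ to a homomorphism that factors through $Y_{s+1}$. Find such a homotopy, and let it define $f_{s+1}$. Note that $Y_s^{<x}$ and the map on it do not change.

Cells keep their names throughout. By dovetailing we can schedule the steps so that the following hold.

1. Every spherical simplex of $K$ is at some step the image of a newly attached cell with trivial boundary.
2. If $y\in Y_s$ is spherical and $f_s(y)$ is null-homotopic, then at some later step a cell is attached with faces $(y',1,\dots,1)$, where $y'$ is the current image of $y$.
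3. There are infinitely many cleaning phases. In the $i$th phase we fold for as long as some cell can be folded using a simplex $w$ and a homotopy whose codes are at most $i$. Each phase ends, because folding decreases the number of cells.

Let $\Gamma=\varinjlim Y_s$. It is recursively presented. Call a cell *permanent* if it is never folded. If $x$ is permanent, then $Y_s^{\le x}$ and the restriction of $f_s$ to it stop changing once the non-permanent cells before $x$ have been folded. Every simplex of every $Y_s$ is eventually sent to 1 or into one of these stable subgroups. Hence $\Gamma$ is a cell group on the permanent cells, and the stable restrictions define a homomorphism $f:\Gamma\to K$.

On homotopy groups, $f_*$ is the direct limit of the maps $(f_s)_*$. It is surjective by 1 and injective by 2, so $\|B\Gamma\|\simeq X$. By 3 we have:

$(*)$ no cell $x$ of $\Gamma$ is homotopic, relative to its boundary, to a simplex of $\Gamma^{<x}$.

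Now let $X$ have type $F_n$. By [10], a CW complex with one vertex has a cofibrant simplicial loop group with one $(k-1)$-cell for each of its $k$-cells, $k\ge1$. Thus $\Gamma$ is weakly equivalent to a cofibrant $W$ with $W_k$ finitely generated for $k<n$. Since both are cofibrant, there are homomorphisms $u:\Gamma\to W$ and $v:W\to\Gamma$ and a homotopy $h$ from the identity to $vu$.

We prove by induction on $k<n$ that $\Gamma$ has finitely many $k$-cells. Choose a subgroup $\Gamma'$, generated by a finite initial segment of the cells, that contains

- all cells of dimension $<k$,
- the tracks of $h$ on these cells, and
- $v(W_k)$.

For any $k$-cell $x$, the homotopy $h$ deforms $x$ into $\Gamma'$ while keeping its boundary in $\Gamma'$. Since $\Gamma$ and $\Gamma'$ are Kan complexes, $x$ is homotopic relative to its boundary to a simplex of $\Gamma'$. By $(*)$, $x$ is one of the finitely many cells of $\Gamma'$. This completes the induction, and so $\Gamma_k$ is free of finite rank for $k<n$. QED.

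## 5. Aspherical realizations.

We prove Proposition 3.5 in two steps. First we give a criterion for asphericity of a diagram with finitely many levels, which is satisfied if each level suitably contains the levels above it. With infinitely many levels there is no top level to start from. We overcome this with the recursion theorem.

In this section a space is called aspherical if all its components are. For a semi-simplicial groupoid $\mathcal G$, let
$$\Lambda_j=\operatorname*{colim}_{\alpha:[j]\to[k],\ k>j}\mathcal G_k ,$$
where the copy indexed by $\beta\alpha$ maps to the copy indexed by $\alpha$ by $\beta^*$. The functors $\alpha^*$ induce a functor $\Lambda_j\to\mathcal G_j$.

**Lemma 5.1.** *Suppose that $\mathcal G_k$ is empty for $k>N$, and that every $\Lambda_j\to\mathcal G_j$ is faithful and injective on objects. Then $\|B\mathcal G\|$ is aspherical.*

**Proof:** Let $Y$ be a semi-simplicial CW complex and $Z=\|Y\|$. Let $\widetilde Z$ be the disjoint union of the universal covers of the components of $Z$. Pulling back along the maps $Y_j\times\Delta^j\to Z$ gives coverings $\widetilde Y_j\to Y_j$, which form a semi-simplicial space with realization $\widetilde Z$. Call $Y$ *good* if:

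(a) all components of $\widetilde Z$ and of every $\widetilde Y_j$ are contractible;

(b) for every $\sigma\in\pi_0\widetilde Y_l$ and distinct $\alpha,\beta:[j]\to[l]$, we have $\alpha^*\sigma\ne\beta^*\sigma$ in $\pi_0\widetilde Y_j$.

Goodness is invariant under levelwise homotopy equivalences. Let $D^k$ be the semi-simplicial set in which $D^k_j$ is the set of increasing injections $[j]\to[k]$.

*Claim. Let $Y$ be good, and let $Y_k$ be a subcomplex of an aspherical complex $M$, with $\pi_1$-injective inclusion. Then $Y'=Y\cup_{Y_k\times D^k}(M\times D^k)$ is good.*

The realization of $Y'$ is $Z'=Z\cup_{Y_k\times\Delta^k}(M\times\Delta^k)$. By (a), the map $Y_k\times\Delta^k\to Z$ is $\pi_1$-injective. So $Z'$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, and its vertex and edge spaces are $\pi_1$-injective in $Z'$ [18].

Denote by $\widehat Z$, $\widehat Y_j$, $\widehat M$ the pullbacks of $\widetilde Z'$. Their components are contractible, and $\widehat Y$ is a disjoint union of copies of connected parts of $\widetilde Y$. Hence $\widetilde Z'$ is homotopy equivalent to the graph $T$ with
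$$\text{vertices }\ \pi_0\widehat Z\sqcup\pi_0\widehat M,\qquad\text{edges }\ \pi_0\widehat Y_k .$$
Its components are simply connected, so $T$ is a forest. In the same way, $\widetilde Y'_j$ is homotopy equivalent to the graph $T_j$ with
$$\text{vertices }\ \pi_0\widehat Y_j\sqcup(\pi_0\widehat M\times D^k_j),\qquad\text{edges }\ \pi_0\widehat Y_k\times D^k_j .$$

The natural map $T_j\to T$ sends the edge $(\sigma,\alpha)$ to $\sigma$. It is locally injective. At a vertex $(\mu,\alpha)$ this holds because $\alpha$ is fixed. At a vertex $\tau\in\pi_0\widehat Y_j$, the incident edges are the pairs $(\sigma,\alpha)$ with $\alpha^*\sigma=\tau$, and by (b) $\sigma$ determines $\alpha$. Therefore each component of $T_j$ is a tree that embeds in $T$. This proves (a) for $Y'$.

For (b), let $z$ be a vertex of $T_l$, and let $\alpha\neq\beta$. Then $\alpha^*z$ and $\beta^*z$ are distinct vertices of $T_j$. This follows from (b) for $Y$ if $z\in\pi_0\widehat Y_l$, and is clear otherwise. They lie over the same vertex of $T$, so they belong to different components of $T_j$. The Claim is proved.

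Now let $\mathcal G^{(k)}$ be the semi-simplicial groupoid freely generated by the levels $\ge k$ of $\mathcal G$:
$$\mathcal G^{(k)}_j=\operatorname*{colim}_{[j]\to[l],\ l\ge k}\mathcal G_l .$$
Then $\mathcal G^{(N+1)}$ is empty, $\mathcal G^{(0)}=\mathcal G$, and $\mathcal G^{(k+1)}_k=\Lambda_k$. The universal properties give
$$\mathcal G^{(k)}=\mathcal G^{(k+1)}\sqcup_{\Lambda_k\times D^k}(\mathcal G_k\times D^k).$$

Suppose that $Y=B\mathcal G^{(k+1)}$ is good, and apply the Claim with $M=B\mathcal G_k$. Each $Y'_j$ is aspherical. By van Kampen's theorem, its fundamental groupoid on its set of vertices is $\mathcal G^{(k)}_j$. So $Y'\to B\mathcal G^{(k)}$ is a levelwise homotopy equivalence, and $B\mathcal G^{(k)}$ is good. The lemma follows by descending induction on $k$. QED.

**Proof of Proposition 3.5:**

*The groupoids.* The objects of $\mathcal G_k$ are the increasing injections $\xi:[k]\to[m]$, for all $m\ge k$. We call $m$ the *height* of $\xi$. The arrows from $\xi$ to $\eta$ are the quadruples $(\xi,\gamma,a,\eta)$ with $\gamma\in\Gamma_k$ and $a\in A$. They compose by
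$$(\xi,\gamma,a,\eta)(\eta,\gamma',a',\zeta)=(\xi,\gamma\gamma',aa',\zeta).$$
A *name* of an arrow is such a quadruple in which $\gamma$ and $a$ are words. Its height is the larger of the heights of its ends. Equality of the arrows with two given names is an r.e. relation.

Let $\mathcal G_k^{[N]}$ be the full subgroupoid on the objects of height $\le N$. It is empty for $k>N$. It remains to define the face functors.

*The face functors.* For each $j$, take symbols $\langle\alpha,g\rangle$, where $\alpha:[j]\to[k]$, $k>j$, and $g$ is a name of an arrow of $\mathcal G_k$. Regard every program $e$ as enumerating, for each $j$, relators in these symbols. Let $\Pi_{e,j}$ be the group so presented. Lemma 1.2, applied to all pairs $(e,j)$ at once, gives embeddings
$$\iota_{e,j}:\Pi_{e,j}\to A$$
that are computable on generators, uniformly in $e$ and $j$.

Given $e$, for $\alpha:[j]\to[k]$ with $j<k$ and a name $g=(\xi,\gamma,a,\eta)$, define the name
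$$\alpha^*g=\bigl(\xi\alpha,\ \alpha^*\gamma,\ \iota_{e,j}\langle\alpha,g\rangle,\ \eta\alpha\bigr).$$
On objects put $\alpha^*\xi=\xi\alpha$. Consider the relations
$$\langle\alpha,g\rangle\langle\alpha,g'\rangle=\langle\alpha,g''\rangle\quad\text{whenever }gg'=g''\text{ in }\mathcal G_k,\tag{1}$$
$$\langle\beta\alpha,g\rangle=\langle\alpha,\beta^*g\rangle\quad\text{for }[j]\xrightarrow{\alpha}[k]\xrightarrow{\beta}[l],\ j<k<l.\tag{2}$$
Let $R_N(e)$ be the set of those relations in which all names have height $\le N$. It is r.e., uniformly in $e$ and $N$.

If the program $e$ enumerates all of $R_N(e)$, then by (1) each $\alpha^*$ is a well-defined functor on $\mathcal G^{[N]}_k$, and by (2) $(\beta\alpha)^*=\alpha^*\beta^*$. So $\mathcal G^{[N]}$ is a semi-simplicial groupoid mapping to $\Gamma$.

*Claim. If $e$ enumerates exactly $R_N(e)$, then $\|B\mathcal G^{[N]}\|$ is aspherical.*

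We check the hypotheses of Lemma 5.1 for $\mathcal G^{[N]}$. The objects of $\Lambda_j$ form the colimit of the sets of objects. In this colimit, the object $\xi:[k]\to[m]$ of the copy indexed by $\alpha$ is identified with the object $\mathrm{id}_{[m]}$ of the copy indexed by $\xi\alpha$. So the objects of $\Lambda_j$ are the injections $[j]\to[m]$ with $j<m\le N$, and they inject into the objects of $\mathcal G_j$.

For a groupoid $\Lambda$, let $\mathcal U(\Lambda)$ be the group generated by its arrows, subject to its multiplication table. The functor $\Lambda\to\mathcal U(\Lambda)$ is faithful, because $\Lambda$ has a faithful functor to some group: retract each component onto a vertex group, and take the direct sum. Also, $\mathcal U$ is left adjoint to the inclusion of groups in groupoids, so it preserves colimits.

Thus $\mathcal U(\Lambda_j)$ is presented by the symbols $\langle\alpha,g\rangle$ of height $\le N$ and the relations (1), (2) among them. It is a free factor of $\Pi_{e,j}$, since the other symbols occur in no relator. Hence
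$$\Lambda_j\to\mathcal U(\Lambda_j)\to\Pi_{e,j}\to A$$
is faithful. This composite is the $A$-coordinate of $\Lambda_j\to\mathcal G_j$, so the latter functor is faithful too. The Claim follows.

*Testing asphericity.* Let $V^{[N]}$ be the simplicial set obtained from $B\mathcal G^{[N]}$ by freely adjoining degeneracies and passing to the diagonal. Its realization is $\|B\mathcal G^{[N]}\|$. A $q$-simplex of $V^{[N]}$ is a monotone surjection $[q]\to[k]$ together with a chain of $q$ composable arrows of $\mathcal G_k^{[N]}$. So simplices have finite names, faces and degeneracies are computable on names from $e$, and equality is r.e.

A *test* in $V^{[N]}$ is a simplicial map from an iterated subdivision of $\partial\Delta^{q+1}$, where $q\ge2$. A *solution* of a test is a simplicial extension over the ball after further subdivision. Each is a finite list of names satisfying finitely many equalities. So tests and solutions can be enumerated, uniformly in $e$ and $N$.

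*The program.* Given $e$, run the following procedure in rounds $N=0,1,2,\dots$. In round $N$:

1. Start enumerating $R_N(e)$. This enumeration continues in the background forever.
2. For each $M\le N$, run the enumeration of tests in $V^{[M]}$ for $N$ steps.
3. Search for solutions in $V^{[N]}$ of the finitely many tests found. When all have been solved, go to round $N+1$.

The procedure depends computably on $e$. By the recursion theorem there is a program $e$ that enumerates exactly the relations produced by the procedure with parameter $e$. Fix this $e$.

Every round ends. Indeed, if round $N$ never ended, then $e$ would enumerate exactly $R_N(e)$. By the Claim, $V^{[N]}$ would be aspherical. Then every test would have a solution, and round $N$ would end after all.

Therefore $e$ enumerates all relations (1) and (2). So $\mathcal G=\bigcup_N\mathcal G^{[N]}$ is a semi-simplicial groupoid satisfying (i). Any map $S^q\to\|B\mathcal G\|$ with $q\ge2$ has image in some $\|B\mathcal G^{[M]}\|$ and is homotopic to a test there. This test is found in some round and solved. This proves (ii). QED.

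**Remark 5.2.** All these constructions are uniform in a program for $X$. If $X$ is 2-connected, then in section 4 we may take $W_0=W_1=1$, and $\Gamma'=1$ for $k=0,1$. This gives $\Gamma_0=\Gamma_1=1$. Then $G$ is generated by $A$ and one stable letter, subject to $d$ relators from $\mathcal G_1$ and one from $\mathcal G_2$, all computable from $e$. So when $C_1=C_2=0$, a finite presentation of the group in Theorem 3.2 can be computed from a program presenting $C_3,C_4,\dots$.

## 6. The growth of the largest finite Betti number.

As in [16], the *length* of a finite presentation is the number of generators plus the total length of the relators. Recall that $b_k(N)$ is the largest finite value of $b_k(G)$ over presentations of length $\le N$. Let $b_k^\infty(N)$ be the same maximum over groups of type $F_\infty$.

Counting states of Turing machines is too coarse for our purpose, so we count bits. Fix an optimal universal machine with the oracle $\mathbf 0''$, in the sense of Kolmogorov complexity. Let $\mathrm{BB}(m)$ be its largest output on a binary program of length $\le m$. A different choice of machine changes the argument of $\mathrm{BB}$ by at most an additive constant. All logarithms are to base 2, and
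$$\lambda(N)=N\log\frac N{\log N}.$$

**Theorem 6.1.** *For every $k\ge3$ and all sufficiently large $N$,*
$$\mathrm{BB}\bigl(\lambda(N)-12N\bigr)\le b_k^\infty(N)\le b_k(N)\le\mathrm{BB}\bigl(\lambda(N)+3N\bigr).$$

The lower bound for $b_k(N)$ itself only requires $A$ to be finitely presented.

**Corollary 6.1.1.** *There is a constant $c$ such that, for every $k\ge3$ and all sufficiently large $N$,*
$$B_3(\lfloor N/c\rfloor)\le b_k^\infty(N)\le b_k(N)\le B_3(cN).$$

Indeed, a machine with $m$ states is described by $O(m\log m)$ bits, so $B_3(m)\le\mathrm{BB}(O(m\log m))$. Conversely, any string of $m\log m$ bits can be printed by a machine with $O(m)$ states [5]. A bounded number of further states then run this string as a program and count up to its output. Hence $\mathrm{BB}(m\log m)\le B_3(O(m))$.

**Proof of Theorem 6.1:**

*The upper bound.* By section 2, "$b_k(G)\ge r$" is a $\Sigma_2$ predicate of $r$ and a finite presentation of $G$. So a machine of order 3 computes $b_k(G)$, when it is finite, from the position of the presentation in a list ordered by length. We ignore empty relators. It suffices to show that there are at most $2^{\lambda(N)+2.5N+O(\log N)}$ presentations of length $\le N$.

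Consider a presentation with $g\geq 1$ generators. Write its relators one after another, mark the last letter of each, and pad with blanks. This gives a word of length $N-g$ in an alphabet of $4g+1\le5g$ symbols.

Put $g=\theta N/\log N$. For $N\ge16$ we have $\log(N/\log N)\ge\frac12\log N$, and so
$$(N-g)\log(5g)\le\lambda(N)+N\bigl(\max(0,\log5\theta)-\theta/2\bigr)\le\lambda(N)+2.5N .$$
Summing over $g\le N$ gives the required count.

*The lower bound.* Apply Lemma 2.2 to the universal machine, and then Lemma 2.1. We obtain a recursive sequence of presentations of free groups, indexed by binary programs $p$. If $p$ halts, the corresponding rank $\beta(p)$ is finite and is at least the output of $p$.

Embed these groups in $A$ by Lemma 1.2 and suspend them, and do this $k-2\ge1$ times in all. This gives a recursive sequence of presentations of groups $L_p$, each with $d+1$ generators, such that $b_{k-1}(L_p)=\beta(p)$. If $p$ halts, then $L_p$ has type $F_\infty$. We now find a short presentation of $\operatorname{Susp}L_p$, for a suitable embedding of $L_p$ in $A$.

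In the free group $F=F(a,b)$, the elements $x_i=b^{1-i}ab^{i-1}$, $i\ge1$, freely generate a subgroup. Assign to $x_i$ the binary expansion of $i$ with its leading 1 deleted. For a positive word $w$ in the $x_i$, let $p(w)$ be the concatenation of the strings assigned to its letters. For all other $w\in F$, let $p(w)$ be empty. The function $p(w)$ is computable. Let $h_j(w)$ be the $j$th generator of $L_{p(w)}$.

Let $P$ be the free product of all $L_p$. In $P*F*\langle z\rangle$, the elements $z_w=w^{-1}zw$, $w\in F$, freely generate a subgroup. For each $j$ so do the elements $h_j(w)z_w$, as one sees by killing $P$. Following Higman, Neumann and Neumann, adjoin stable letters $s_1,\dots,s_{d+1}$ with
$$s_j^{-1}z_ws_j=h_j(w)z_w\qquad(w\in F).$$
The resulting group is recursively presented. Embed it in $A$, and fix words for the images of $a,b,z,s_1,\dots,s_{d+1}$. Put
$$v_j(y)=s_j^{-1}y^{-1}zy\,s_j\,y^{-1}z^{-1}y .$$
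For every $w\in F$, the elements $v_j(w)=h_j(w)$, $1\le j\le d+1$, generate a copy of $L_{p(w)}$ in $A$.

We may assume that $a$ and $b$ are among the generators in the presentation of $A$ used below. For a positive word $w$ in $x_1,\dots,x_g$, add to this presentation the generators $t,y,x_1,\dots,x_g$ and the relations
$$x_1=a,\qquad x_{i+1}=b^{-1}x_ib\ \ (i<g),\qquad y=w,\qquad[t,v_j(y)]=1\ \ (j\le d+1).$$
The result is a presentation of $\operatorname{Susp}L_{p(w)}$. Its length is at most $5g+|w|+c_0$, where $c_0$ depends only on $k$. If $p(w)$ halts, this group has type $F_\infty$ and its $k$th Betti number is $\beta(p(w))$.

Given a large $N$, put
$$r=\lfloor\log(N/\log N)\rfloor,\qquad g=2^{r+1}-1\le\frac{2N}{\log N},\qquad\ell=N-5g-c_0 .$$
The letters $x_1,\dots,x_g$ encode all strings of length $\le r$. So every program of length $\le r\ell$ equals $p(w)$ for some $w$ with $|w|\le\ell$, and the corresponding presentation has length $\le N$. Hence $b_k^\infty(N)\ge\mathrm{BB}(r\ell)$. Finally,
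$$r\ell\ge\Bigl(\log\frac N{\log N}-1\Bigr)\Bigl(N-\frac{10N}{\log N}-c_0\Bigr)\ge\lambda(N)-11N-c_0\log N\ge\lambda(N)-12N$$
for all sufficiently large $N$. QED.

**Question 6.2.** Is there a constant $\kappa$ such that $b_k(N)$ lies between the values of $\mathrm{BB}$ at $\lambda(N)+\kappa N\pm o(N)$? Theorem 6.1 shows only that such a constant would lie in $[-12,3]$.
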